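\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\judge}[2]{\lfloor #1\rfloor\;#2}
\newcommand{\type}{\textsc{Type}}
\newcommand{\refl}{\mathsf{r}}
\newcommand{\Jel}{\mathsf{J}}
\newcommand{\Hax}{\mathsf{H}}
\newcommand{\splitt}{\mathsf{split}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\funext}{\mathsf{funext}}
\newcommand{\happly}{\mathsf{happly}}
\newcommand{\uip}{\mathsf{uip}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\dom}{\mathsf{dom}}
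\newcommand{\Univ}{\mathsf{U}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\Cd}{\mathcal{C}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Pf}{\mathcal{P}}
\newcommand{\dn}{\Downarrow}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}}

\title{A polynomial translation of Martin-L\"of type theory\\into type theory with computation axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In axiomatic type theory, terms of identity types take over the role of the computation rules. This makes type checking feasible, and it is known that no theorem about sets is lost. We determine what is lost in the length of proofs. Our main result is a polynomial-time algorithm that turns every derivation of extensional Martin-L\"of type theory, hence every intensional one, into a proof term of the axiomatic theory for the same statement. Closed subexpressions may be shared on both sides. The type formers are $=$, $\Sigma$, $\Pi$ with function extensionality, $0$, $1$, $2$, and $\nat$, and the target needs no further axiom or universe. The axiomatic, the intensional, and the extensional theory are therefore polynomially equivalent proof systems. The result extends to base sets, and to a Tarski universe of sets whose decoding equations are weakened to bijections. The proof evaluates the extensional derivation in a stratified natural model built inside the axiomatic theory. By contrast, if only the intensional proof term is counted, and not its derivation, then no provably total function of Peano arithmetic bounds the cost.
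\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and motivation}

This paper is about the price of giving up judgemental equality, measured by the length of proofs.

\subsection{The problem of the length of axiomatic proofs}

To check a term of intensional type theory (ITT) one has to run the programs that occur in its types. This takes non-elementary time even for simply typed programs \cite{statman}. In extensional type theory (ETT) the problem is undecidable. \textit{Axiomatic type theory} (ATT), also called weak or objective type theory, avoids both difficulties: for every computation rule $l\equiv r$ it has only a \textit{computation axiom}, a term of type $l=r$. Van den Berg and den Besten \cite{bergbesten} showed that terms of such a theory are checked in quadratic time.

Spadetto \cite{spadetto} lists this fact among the main reasons to study ATT, together with the conservativity results that relate ATT to the other two theories. However, the two facts say little in combination. A fast checker is of no use if the proofs that it is given are astronomically long, and conservativity only says that a proof exists. Van den Berg and den Besten end their paper by asking whether their theory can be of practical importance. The mathematical part of that question is the following one.

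\begin{center}
\textit{Does every theorem with a short derivation in ITT have a short proof in ATT?}
\end{center}

A derivation records all of its conversion steps, so one may hope to replace each of them with a transport. But the transports then occur inside types. Two translations of one type contain different transports and have to be identified, the identifications occur in further types, and substitution copies all of them. Even a constant factor lost at every inference leads to an exponential bound.

\subsection{Related work}

Hofmann \cite{hofmann} proved that ETT is conservative over ITT with function extensionality and uniqueness of identity proofs. Oury \cite{oury}, and Winterhalter, Sozeau, and Tabareau \cite{wst}, turned this into a translation that inserts transports. Boulier and Winterhalter \cite{boulier,winterhalter} adapted the translation to a target without computation rules, and Spadetto \cite{conservativity} proved conservativity over ATT for judgements about sets. Related translations are used to export proofs from Lean \cite{vaishnav,blanqui}. We know of no polynomial bound for any of these constructions. Bocquet \cite{bocquet} studies conservativity without uniqueness of identity proofs, a setting that we do not treat.

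Our proof draws on four existing ideas. The partial interpretation of raw syntax is due to Streicher \cite{streicher}. The description of type formers by a polynomial functor is that of Awodey's natural models \cite{awodey}. Replacing one universe with a separate one for every composite type comes from the local universes of Lumsdaine and Warren \cite{lw}. Finally, bounding the length of proofs by means of an interpretation is standard for first-order theories \cite{pudlak}, and polynomial simulation is the usual way to compare proof systems \cite{cookreckhow}.

\subsection{Contributions}

We answer the question above positively for the theory ATT of \cite{spadetto}, even for derivations that use equality reflection.

\begin{itemize}
\item[$\succ$] There is a polynomial-time algorithm that, given a closed type $\varphi$ of ATT and an ETT derivation of a term of $\varphi$, returns an ATT term of $\varphi$ (Theorem \ref{thm:main}). Hence the three theories are polynomially equivalent (Corollary \ref{cor:equivalence}). In particular, Hofmann's theorem holds for these type formers with polynomial overhead.
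\item[$\succ$] Input and output may abbreviate closed expressions. Without abbreviations, the bound is polynomial for every fixed nesting depth of type formers (Corollary \ref{cor:plain}).
\item[$\succ$] The same holds in the presence of a universe of sets, hence of large elimination and of computation in types. Its decoding equations are judgemental in the source and are mere bijections in the target (Theorem \ref{thm:universe}).
\item[$\succ$] Derivations cannot be replaced by terms in these results (Theorem \ref{thm:lower}). This is a routine diagonal argument, which we include to complete the picture.
\end{itemize}

No earlier conservativity theorem is used. The main limitation is that all the types that we consider are sets. For the theory of \cite{spadetto} this holds without any assumption, while for additional base types and for the universe it is an axiom. We do not obtain a bound for theories with higher-dimensional types.

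\subsection{Outline}

Section \ref{sec:basics} fixes the theories and the measure of length. Section \ref{sec:model} builds the model inside ATT. Section \ref{sec:soundness} shows that the soundness of a given derivation has a short proof. Section \ref{sec:back} compares a type with its interpretation and proves the main theorem. Section \ref{sec:universe} adds a universe, and Section \ref{sec:lower} contains the lower bound. Appendix \ref{app:sets} verifies some familiar facts about sets in the absence of computation rules.

\section{Basics of theories and lengths of proofs}\label{sec:basics}

\subsection{The three theories}

The types of ATT are $a=_Aa'$, $\Sigma_{x:A}B$, $\Pi_{x:A}B$, and the \textit{base types} $0,1,2,\nat,X_1,\dots,X_k$. The $X_i$ are type constants, and the theory of \cite{spadetto} is the case $k=0$. The constructors $\refl(a)$, $\pr{a,b}$, $\lambda x.v$, $\star$, $\bot$, $\top$, $\zero$, $\suc(u)$ and the eliminators:
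\[\Jel(c,a,a',p)\quad\splitt(c,u)\quad\ev(f,a)\quad\ind^0(u)\quad\ind^1(c,u)\quad\ind^2(c,c',u)\quad\ind^\nat(c,c',u)\]
have their usual dependent typing rules. The remaining terms are the \textit{axioms} of Fig.\ \ref{fig:axioms}, where $\happly$ is defined from $\Jel$ as usual, and where $\uip$ is available for $p,q:a=_{X_i}a'$ only.

\begin{figure}[h]
\[\boxed{\begin{array}{l@{\;:\;}l@{\qquad}l@{\;:\;}l}
\Hax&\Jel(c,a,a,\refl(a))=\underline{c[a]}&\beta^1&\ind^1(c,\star)=\underline{c}\\[2pt]
\sigma&\splitt(c,\pr{a,b})=\underline{c[a,b]}&\beta^2_\bot&\ind^2(c,c',\bot)=\underline{c}\\[2pt]
\beta&\ev(\lambda x.v,a)=\underline{v[a]}&\beta^2_\top&\ind^2(c,c',\top)=\underline{c'}\\[2pt]
\funext(f,f',q)&\underline{f}=f'&\beta^\nat_\zero&\ind^\nat(c,c',\zero)=\underline{c}\\[2pt]
\beta^\Pi&\happly(\funext(f,f',q))=\underline{q}&\beta^\nat_\suc&\underline{\ind^\nat(c,c',\suc(u))}=c'[u,\ind^\nat(c,c',u)]\\[2pt]
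\eta^\Pi&\underline{p}=\funext(f,f',\happly(p))&\uip&\underline{p}=q
\end{array}}\]
\caption{The axioms of ATT. The underlining is used in Section \ref{sec:soundness}.}\label{fig:axioms}
\end{figure}

Expressions are \textit{fully annotated}: a symbol has one argument for each premise of its rule, and binds in it the variables that this premise adds to the context. For example, $\ev(f,a)$ also has the arguments $A$ and $x.B$. We leave these out in print. ATT has no equality judgements, so two types agree only if they are the same up to renaming of bound variables. Weakening and substitution are admissible.

ETT has the same expressions. It adds the judgements $A\equiv B$ and $a\equiv b:A$, with the rules of reflexivity, symmetry, transitivity, and conversion, a congruence rule for every symbol, and primitive rules for weakening, substitution, and substitution of equal terms. Moreover, from $p:a=_Aa'$ it infers $a\equiv a'$ (\textit{reflection}) and $p\equiv\refl(a)$ (\textit{uniqueness}).

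ITT has the computation rules in place of reflection and uniqueness, and it identifies each computation axiom with a reflexivity. Each of these rules has a fixed derivation in ETT. Hence derivations of ITT are turned into derivations of ETT in polynomial time. The same goes for any other rule with a fixed derivation in ETT, such as the $\eta$-rules and the discreteness rule of \cite{spadetto}.

\subsection{Lengths}

\begin{definition}
A \textit{script} is a list of declarations $N_i:=e_i$, where $e_i$ is a closed expression that may mention the names $N_1,\dots,N_{i-1}$. A name stands for the expression obtained by unfolding it.

An \textit{ATT proof} of a closed type $\varphi$ is a script whose entries are well-formed types and terms of ATT, the last one being a term of type $\varphi$. A \textit{derivation} of ETT or ITT is a script followed by a list of judgements, each of which follows by a rule from earlier ones. The \textit{length} of any of these objects is its number of symbols, where a name counts as one symbol.
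\end{definition}

A name has no parameters. It only shares a closed subexpression, and it brings no computation back into the theory:

\begin{proposition}\label{prop:check}
ATT proofs can be checked, and turned into derivations, in polynomial time.
\end{proposition}

\begin{proof}
Use de Bruijn indices. Going bottom-up, give every subexpression a number, looking up its head symbol and the numbers of its arguments in a table, and give a name the number of its declaration. Two expressions have the same unfolding exactly when they have the same number.

The type of a variable is found in the context, and that of a name is stored with it. For any other term, its type and the types required of its arguments are computed from its annotations by a bounded number of substitutions. These do not affect names. So every node of the script needs a bounded number of comparisons between expressions of polynomial length.
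\end{proof}

\subsection{Templates and plans}

We use ATT as a logic, writing $\forall,\exists,\wedge,\to,\leftrightarrow$ for the corresponding $\Pi$- and $\Sigma$-types. All our size estimates rest on the following device.

A \textit{template} is a derivation in the extension of ATT by finitely many constants, each declared to be a type or a term in some context. An \textit{instance} in a context $\Gamma$ replaces the constants by expressions that satisfy their declarations over $\Gamma$. The conclusion of an instance is derivable in ATT. For a fixed template, its length is polynomial in the lengths of the expressions inserted, because these are nested to a fixed depth.

A \textit{statement} is a closed type. We display the statement $\Pi_\Gamma P$ as $\judge{\Gamma}{P}$.

\begin{definition}
Fix a finite set of templates, and a script of well-formed types and terms whose names may be used. A \textit{plan of width $\ell$} is a list of statements of length at most $\ell$, each displayed as $\judge{\Gamma}{P}$ and accompanied by an instance in $\Gamma$ of one of the templates that yields a term of $P$. In this instance, every constant is replaced either by an expression of length at most $\ell$, or by a hypothetical term of an earlier statement, applied to variables.
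\end{definition}

\begin{lemma}\label{lem:plan}
Given a plan with $m$ statements and width $\ell$, the script can be extended by proofs of all the statements in time polynomial in $m$ and $\ell$.
\end{lemma}

\begin{proof}
We declare a name $p_i$ for a term of the $i$-th statement. For $j<i$, the term $\ev(\cdots\ev(p_j,x_1)\cdots,x_r)$ has length $O(\ell^2)$ with all its annotations, \textit{however long the declaration of $p_j$ is}. So the $i$-th instance has length $\ell^{O(1)}$, with an exponent that depends only on the set of templates. Abstracting it over $\Gamma$ adds $O(\ell^2)$ symbols and gives the declaration of $p_i$.
\end{proof}

The \textit{input} will be a closed type $\varphi$ of ATT, written without names, together with an ETT derivation of $a:\varphi$. We say that some statements depending on the input are \textit{feasible} if they belong to a plan that is computed from the input in polynomial time. To prove feasibility it is enough to check three things: there are polynomially many statements, each has polynomial length, and each follows from earlier ones by one of finitely many arguments that do not depend on the input. The lengths of these arguments do not matter.

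\section{A stratified natural model inside axiomatic type theory}\label{sec:model}

As usual, a type is a \textit{proposition} if any two of its terms are propositionally equal, and a \textit{set} if its identity types are propositions. We use transport and based path induction freely. Both are derived in Appendix \ref{app:sets}, along with the following facts.

\begin{lemma}\label{lem:sets}
The following hold in ATT.
\begin{enumerate}
\item[(a)] $\Sigma$-types have projections with $u=\pr{\pi_1u,\pi_2u}$ and $\Phi(x,y)\leftrightarrow\Phi(\pi_1\pr{x,y},\pi_2\pr{x,y})$ for every family $\Phi$. Hence $\pr{x,y}=\pr{x',y'}$ implies $\Phi(x,y)\leftrightarrow\Phi(x',y')$.
\item[(b)] (Choice) $\forall x\exists y\,\Phi(x,y)$ implies $\exists f\forall x\,\Phi(x,\ev(f,x))$.
\item[(c)] A type is a set if each of its identity types is logically equivalent to a proposition.
\item[(d)] The base types are sets. Propositions and sets are closed under $\Pi$ and $\Sigma$. In a $\Sigma$-type over a family of propositions, terms with equal first components are equal.
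\end{enumerate}
\end{lemma}

From now on we write $f\,a$ for $\ev(f,a)$ in our own formulae, and $\{x:A\mid P\}$ for $\Sigma_{x:A}P$ when $P$ is a proposition.

\subsection{Partial functions}

Let $\Cd$, $\Dm$, $Y$ be closed sets and let $\tau:\Dm\to\Cd$. We think of $c:\Cd$ as the \textit{code} of its fibre, and write $d\in c$ for $\tau d=c$. The set of \textit{partial functions} to $Y$ is:
\[\Pf(Y):=\Sigma_{c:\Cd}\big(\{d:\Dm\mid d\in c\}\to Y\big).\]
We put $\dom f:=\pi_1f$, and write $f(d)\simeq y$ for the proposition $\Sigma_{h:d\in\dom f}\,(\pi_2f)\pr{d,h}=y$.

\begin{lemma}\label{lem:partial}
The following hold in ATT.
\begin{enumerate}
\item[(P1)] There is at most one $y$ with $f(d)\simeq y$, and there is one exactly when $d\in\dom f$. We then write it as $f(d)$.
\item[(P2)] If $\dom f=\dom f'$ and $f(d)=f'(d)$ for all $d\in\dom f$, then $f=f'$.
\item[(P3)] If for every $d\in c$ there is $y$ with $Q(d,y)$, then there is $f$ with $\dom f=c$ and $Q(d,f(d))$ for all $d\in c$.
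\end{enumerate}
\end{lemma}

\begin{proof}
(P1) holds because $d\in\dom f$ is a proposition.

For (P2), suppose that $c=c'$ and that $g\pr{d,h}=g'\pr{d,h'}$ for all $d,h,h'$. By path induction on $c=c'$, with $g$ and $g'$ quantified in the motive, and by function extensionality, $\pr{c,g}=\pr{c',g'}$. Apply this to the projections of $f$ and $f'$.

For (P3), choice gives $g$ with $Q(d,g\pr{d,h})$ for all $d$ and $h$. Put $f:=\pr{c,g}$. By Lemma \ref{lem:sets}(a), the projections of $f$ have the same properties as $c$ and $g$.
\end{proof}

\subsection{Codes and elements of a given shape}

A natural model has one set of types and one set of terms. Without a universe, we build a pair of such sets for every \textit{shape} of type.

\begin{definition}
The \textit{shapes} are generated by $s,t::=b\mid\mathsf{I}(s)\mid\Sigma(s,t)\mid\Pi(s,t)$, where $b$ is a base type. The shape of a type is obtained by erasing the terms and the bound variables in it, so that $a=_Aa'$ has shape $\mathsf{I}(s)$ if $A$ has shape $s$.
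\end{definition}

The shape of a type is not affected by substitution. Once shapes are assigned to its free variables, a term has a shape too, which is read off from the rule of its head symbol. An expression is \textit{well-shaped} if, throughout it, every argument has the shape that the corresponding premise demands. By induction on derivations of ETT, all expressions in a derivable judgement are well-shaped, a term has the shape of its type, and equal types have the same shape.

\begin{definition}\label{def:domains}
By recursion on $s$ we define closed sets $\Cd_s$ and $\Dm_s$ and a map $\tau:\Dm_s\to\Cd_s$, writing $\Pf_s$ for the corresponding sets of partial functions:
\[\begin{array}{l|l|l|l}
\text{shape}&\Cd&\Dm&\tau\\\hline
b&1&b&\text{constant}\\
\mathsf{I}(s)&\{(d_1,d_2):\Dm_s\times\Dm_s\mid\tau d_1=\tau d_2\}&\Dm_s&d\mapsto(d,d)\\
\Pi(s,t)&\Pf_s(\Cd_t)&\Pf_s(\Dm_t)&f\mapsto\tau\circ f\\
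\Sigma(s,t)&\Pf_s(\Cd_t)&\{(w_0,w_1,w_2)\mid w_0(w_1)\simeq\tau w_2\}&w\mapsto w_0
\end{array}\]
In the last line the triples range over $\Pf_s(\Cd_t)\times\Dm_s\times\Dm_t$. The map $f\mapsto\tau\circ f$, which preserves domains, is given by (P3) and choice.
\end{definition}

By Lemmas \ref{lem:sets} and \ref{lem:partial}, membership is as expected:
\begin{itemize}
\item[$\succ$] in shape $\mathsf{I}(s)$, we have $d\in(d_1,d_2)$ exactly when $d_1=d=d_2$;
\item[$\succ$] in shape $\Pi(s,t)$, we have $f\in c$ exactly when $\dom f=\dom c$ and $f(d)\in c(d)$ for all $d\in\dom c$;
\item[$\succ$] in shape $\Sigma(s,t)$, the elements of $c$ are the triples $(c,w_1,w_2)$ with $w_1\in\dom c$ and $w_2\in c(w_1)$.
\end{itemize}

The \textit{data of a shape} are $\Cd_s$, $\Dm_s$, $\tau$, and the proofs that the two types are sets. They are closed, and they are fixed expressions in the data of the immediate subshapes. If we name them, every shape costs a bounded number of symbols. Only polynomially many distinct shapes occur in an input, so the script that names all their data has polynomial length.

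\section{Interpreting extensional derivations}\label{sec:soundness}

We first enlarge the input derivation. By Proposition \ref{prop:check} we can add the derivation of $\varphi:\type$, with a judgement for every subexpression of $\varphi$. We can also put before every use of an axiom the typings of the two sides of its type, since these follow from its premises by a fixed derivation.

An expression is \textit{relevant} if it occurs in the enlarged derivation, or if it is the instance of a subexpression of a rule at one of the inferences. There are polynomially many relevant expressions. Each has polynomial length when its closed proper subexpressions are counted as single symbols.

\subsection{The evaluation relation}

For a variable $x$ of shape $s$ we take a new variable $\hat x:\Dm_s$. For a relevant expression $e$ of shape $s$ we define a type $e\dn y$ of ATT, read ``$e$ has value $y$''. Its free variables are the $\hat x$ for $x$ free in $e$, and $y$. The latter ranges over $\Cd_s$ if $e$ is a type, and over $\Dm_s$ if $e$ is a term. For a compound term $t$, the notation $e\dn t$ means $\exists y\,(y=t\wedge e\dn y)$.

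The \textit{clause} of $e$ is given in Fig.\ \ref{fig:clauses}. The clause of an axiom evaluates the side underlined in Fig.\ \ref{fig:axioms}. Here $c[a]$ is evaluated by $\exists\hat x\,(a\dn\hat x\wedge c\dn y)$, and likewise for $c[a,b]$ and $v[a]$, while for $\beta^\nat_\suc$ we combine the clauses of $\ind^\nat$ and $\suc$.

\begin{figure}[h]
\[\boxed{\begin{array}{l@{\qquad}l}
e&\text{clause for }e\dn y\\[3pt]
x&y=\hat x\\
b&1\\
a=_Aa'&a\dn y_1\wedge a'\dn y_2\wedge A\dn\tau y_1\\
\Pi_{x:A}e',\ \Sigma_{x:A}e',\ \lambda x.e'&A\dn\dom y\wedge\forall\hat x,z\,(y(\hat x)\simeq z\to e'\dn z)\\
\ev(u,a)&\exists w,z\,(u\dn w\wedge a\dn z\wedge w(z)\simeq y)\\
\pr{a,b}&(\Sigma_{x:A}B)\dn y_0\wedge a\dn y_1\wedge b\dn y_2\\
\splitt(xx'.c,u)&\exists w,\hat x,\hat x'\,(u\dn w\wedge\hat x=w_1\wedge\hat x'=w_2\wedge c\dn y)\\
\refl(a)&a\dn y\\
\Jel(x.c,a,a',p)&\exists\hat x\,(a\dn\hat x\wedge c\dn y)\\
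\star,\ \bot,\ \top,\ \zero&y=e\\
\suc(u)&\exists w\,(u\dn w\wedge y=\suc(w))\\
\ind^0(u)&0\\
\ind^1(c,u)&c\dn y\\
\ind^2(c,c',u)&\exists g,w\,(u\dn w\wedge y=g\,w\wedge c\dn g\,\bot\wedge c'\dn g\,\top)\\
\ind^\nat(c,xx'.c',u)&\exists g,w\,\big(u\dn w\wedge y=g\,w\wedge c\dn g\,\zero\;\wedge\\
&\qquad\forall m,\hat x,\hat x'\,(\hat x=m\to\hat x'=g\,m\to c'\dn g\,\suc(m))\big)
\end{array}}\]
\caption{The clauses. The variable $g$ ranges over $2\to\Dm_s$ and $\nat\to\Dm_s$ respectively.}\label{fig:clauses}
\end{figure}

If $e$ is open, then $e\dn y$ is its clause. If $e$ is closed, we declare a name $T_e$ for the sum of its clause over $y$, and a name $\pi_e$ for the first projection of $T_e$. Then we define $e\dn y$ to be $\Sigma_{z:T_e}\,\pi_ez=y$.

Every clause mentions the relation of each argument at most once, and it has boundedly many other symbols. Therefore all the types $e\dn y$, and all the new declarations, have polynomial length.

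\begin{lemma}\label{lem:eval}
The following statements about relevant expressions are feasible.
\begin{enumerate}
\item[(a)] (Unfolding) $e\dn y$ is equivalent to the clause of $e$.
\item[(b)] (Functionality) $e\dn y$ and $e\dn y'$ imply $y=y'$.
\item[(c)] (Substitution) If $a\dn\hat x$, then $e[a/x]\dn y$ is equivalent to $e\dn y$. Here $e[a/x]$ is any substitution performed at one of the inferences, and $x$ is not free in $a$. The same holds for the simultaneous substitutions in the rules.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) is trivial for open $e$. For closed $e$ it is an instance of one template, which follows from Lemma \ref{lem:sets}(a).

For (b) there is one template for each symbol. It says that the clause is functional if the relations of the arguments are. For $\Pi$, $\Sigma$, and $\lambda$ this is (P2). For $\ind^2$ and $\ind^\nat$, any two witnesses $g$ agree pointwise, by cases and by induction respectively. For pairs and identity types the value is determined by its components, and for base types it lies in $1$. In the other cases, the witnesses and the value are determined one after the other.

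For (c) we use one statement for each subexpression of $e$ that contains $x$. For $x$ itself, it says that $a\dn y$ is equivalent to $y=\hat x$, which follows from (b). At any other such node, (a) shows that the two sides are the same clause, applied to relations that are identical or already known to be equivalent. This is again one template for each symbol.
\end{proof}

\subsection{Soundness with short proofs}

For a context $\Gamma$, let $\Gamma^*$ be the context of ATT that replaces each entry $x:A$ with the two entries $\hat x:\Dm_s$ and $h_x:A\dn\tau\hat x$. We translate the judgements of ETT into statements:
\[\begin{array}{l@{\qquad\mapsto\qquad}l}
\judge{\Gamma}{A:\type}&\judge{\Gamma^*}{\exists y\,(A\dn y)}\\
\judge{\Gamma}{A\equiv B}&\judge{\Gamma^*}{\exists y\,(A\dn y\wedge B\dn y)}\\
\judge{\Gamma}{a:A}&\judge{\Gamma^*}{\exists y\,(a\dn y\wedge A\dn\tau y)}\\
\judge{\Gamma}{a\equiv b:A}&\judge{\Gamma^*}{\exists y\,(a\dn y\wedge b\dn y\wedge A\dn\tau y).}
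\end{array}\]
Context judgements need no translation. The translation of a judgement depends on the judgement only, and not on its derivation. This is what prevents the growth described in the introduction.

\begin{proposition}\label{prop:soundness}
The translations of the judgements in the enlarged derivation are feasible.
\end{proposition}

\begin{proof}
The statements have polynomial length, so we only have to give a template for each rule. Its constants are the data of the shapes involved, and one relation for each subexpression of the rule, such as $B$, $a$, and $B[a]$. Its hypotheses are the translated premises and the instances of Lemma \ref{lem:eval} that connect these relations. There are finitely many of both, and the template is instantiated in the context $\Gamma^*$. We write $|e|$ for the value of $e$, which is unique by functionality.

\para{Structural rules.} The variable rule is the hypothesis $h_x$, and weakening ignores two variables. Reflexivity, symmetry, transitivity, and conversion follow from functionality.

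For substitution of $a:A$ into a judgement in context $\Gamma,x:A,\Delta$, instantiate the translated premise at $\hat x:=|a|$. By Lemma \ref{lem:eval}(c), each of its remaining hypotheses, and its conclusion, is equivalent to its substituted version. We combine these equivalences from the inside out, with one more statement for each entry of $\Delta$. Substitution of equal terms is the same, because they have a common value.

\para{Rules for $\boldsymbol{\Pi}$-types.} By (P3), the premises of formation give a value of $\Pi_{x:A}B$, and those of introduction give a value $f$ of $\lambda x.v$. Both have domain $|A|$, and $f(\hat x)\in|B|$ for every $\hat x\in|A|$. Hence $f\in|\Pi_{x:A}B|$.

For elimination, $|a|\in|A|=\dom|u|$. So $|u|(|a|)$ is defined, and it belongs to the value of $B$ at $|a|$, which is $|B[a]|$.

\para{Rules for $\boldsymbol{\Sigma}$-types.} Formation is as above. For introduction, $|b|\in|B[a]|$ says that $(|\Sigma_{x:A}B|,|a|,|b|)$ is an element of $\Dm_{\Sigma(s,t)}$.

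For elimination, let $w:=|u|$. Then $(w_1,w_2)$ satisfies the translation of the context $x:A,x':B$, and there $\pr{x,x'}$ has value $w$. So $c$ has a value at $(w_1,w_2)$, and it belongs to the value of $C$ at $w$, which is $|C[u]|$.

\para{Rules for $\boldsymbol{=}$-types.} Formation holds because $\tau|a|=|A|=\tau|a'|$, and introduction holds because $|a|\in(|a|,|a|)$.

If $p:a=a'$, then $|p|\in(|a|,|a'|)$, that is, $|a|=|p|=|a'|$. This validates reflection and uniqueness. It also shows that $C[a,a',p]$ has the same value as $C[x,x,\refl(x)]$ at $\hat x=|a|$, which validates elimination.

\para{Rules for base types.} Formation and introduction are immediate. If $u:0$, then $|u|$ is a term of $0$, from which anything follows. If $u:1$, then $|u|=\star$, so $|c|\in|C[u]|$. For $\ind^2$, define $g$ by cases, and prove by cases that $g\,w$ belongs to the value of $C$ at $w$.

For $\ind^\nat$, let $K(m)$ be the type $\exists y\,(C\dn\tau y)$ at $\hat x=m$. The premise for $c$ gives a term of $K(\zero)$ with first component $|c|$. The premise for $c'$ and choice give maps $K(m)\to K(\suc(m))$ that act on first components as $c'$ does. By $\nat$-elimination in ATT we get a section of $K$, and we let $g$ be its first component. The computation axioms for $\nat$ show that $g$ satisfies the clause, and $g\,|u|\in|C[u]|$ by construction.

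\para{Axioms.} Let an axiom have type $l=_Ar$. By the enlargement of the derivation, $|l|$ and $|r|$ exist and belong to $|A|$. The value of the axiom is one of the two, so it is enough to show that $|l|=|r|$.

For $\Hax$, $\sigma$, $\beta$, and the axioms for $1$, $2$, and $\nat$, this is what the clause of the eliminator says, in view of Lemma \ref{lem:eval}(c). For $\funext$, the value of $q$ shows that $|f|$ and $|f'|$ agree on their common domain, so (P2) applies. For $\eta^\Pi$ and $\uip$, the code $|A|$ is that of an identity type, so it has at most one element. For $\beta^\Pi$ it is that of a product of identity types, so it has at most one element by (P2).

\para{Congruence rules.} The premises say that corresponding arguments $e_j$ and $e'_j$ have a common value whenever the bound variables satisfy the translation of their context. In particular, the translated premises of the typing rule hold for the $e_j$. In each case above, the clause was verified by evaluating the arguments only at such values of the bound variables: at $\hat x\in|A|$, at $(w_1,w_2)$, at values of other arguments, or at $(m,g\,m)$. Hence the same witnesses verify the clause for the $e'_j$, with the same value.
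\end{proof}

\section{From the interpretation back to the types}\label{sec:back}

Proposition \ref{prop:soundness} gives an element of the code $|\varphi|$, and we want a term of $\varphi$ itself. In this section, all expressions are written without names.

For a type $\judge{\Gamma}{A:\type}$ of ATT, of shape $s$, we define a relation $R_A(u,w)$ between $u:A$ and $w:\Dm_s$, in context $\Gamma$:
\[\begin{aligned}
R_b(u,w)&:=(u=w)\\
R_{a=a'}(u,w)&:=1\\
R_{\Sigma_{x:A}B}(u,w)&:=\exists x,x',\hat x\,\big(u=\pr{x,x'}\wedge\hat x=w_1\wedge R_A(x,\hat x)\wedge R_B(x',w_2)\big)\\
R_{\Pi_{x:A}B}(u,w)&:=\forall x,\hat x,z\,\big(R_A(x,\hat x)\to w(\hat x)\simeq z\to R_B(\ev(u,x),z)\big).
\end{aligned}\]
Each of $R_A$, $R_B$, and $u$ occurs at most once on the right-hand sides, and the arguments of the recursive calls grow by one annotated application or one projection at a time. So the length of $R_A$ is polynomial in that of $A$. Moreover:
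\begin{equation}\label{eq:stable}
R_{B[a/x]}\quad\text{is the expression}\quad R_B[a/x].
\end{equation}
We say that $R_A$ is \textit{bijective on} a code $c$ if:
\begin{enumerate}
\item[(i)] every $u:A$ is related to some $w\in c$;
\item[(ii)] every $w\in c$ is related to some $u:A$;
\item[(iii)] whenever $R_A(u,w)$ and $R_A(u',w')$ with $w,w'\in c$, we have $u=u'\leftrightarrow w=w'$.
\end{enumerate}
In this case $A$ is a set, by Lemma \ref{lem:sets}(c). Let $\Gamma^\dagger$ be the context that has, for each entry $x:A$ of $\Gamma$, the entries $x$, $\hat x$, $h_x$, and a variable of type $R_A(x,\hat x)$.

\begin{proposition}\label{prop:back}
The following statements are feasible.
\begin{enumerate}
\item[(a)] For every term $\judge{\Gamma}{t:A}$ occurring in $\varphi$: in $\Gamma^\dagger$, if $t\dn y$ then $R_A(t,y)$.
\item[(b)] For every type $\judge{\Gamma}{A:\type}$ occurring in $\varphi$: in $\Gamma^\dagger$, if $A\dn c$ then $R_A$ is bijective on $c$.
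\end{enumerate}
\end{proposition}

\begin{proof}
There is one statement, of polynomial length, for every node of $\varphi$. We derive it from the statements for the arguments of the node, from Lemma \ref{lem:eval}, and from Proposition \ref{prop:soundness}, by one template for each symbol. The arguments and their relations are constants of the template. We use (\ref{eq:stable}) tacitly.

\para{Variables and constructors.} For a variable, the claim is a hypothesis. For $\refl$ and the axioms it is trivial. For pairs and the constructors of base types it follows at once from the definitions. Suppose that $\lambda x.v\dn y$, that $R_A(x,\hat x)$, and that $y(\hat x)\simeq z$. Then $\hat x\in|A|$ and $v\dn z$, so $R_B(v,z)$. The axiom $\beta$ gives $R_B(\ev(\lambda x.v,x),z)$.

\para{Eliminators.} For $\ev(u,a)$, instantiate $R_{\Pi_{x:A}B}(u,|u|)$ at $a$ and $|a|$.

For $\splitt(c,u)$ with value $y$, the claim for $u$ gives $u=\pr{x,x'}$, where $x$ and $x'$ are related to $|u|_1$ and $|u|_2$. The claim for $c$ and the axiom $\sigma$ give $R_{C[\pr{x,x'}]}(\splitt(c,\pr{x,x'}),y)$. Now transport along $u=\pr{x,x'}$.

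For $\Jel(c,a,a',p)$ with value $y$, the claim for $c$ at $(a,|a|)$ and the axiom $\Hax$ give $R_{C[a,a,\refl(a)]}(\Jel(c,a,a,\refl(a)),y)$. Now use based path induction on $p$, keeping $y$ fixed.

For $\ind^0(u)$, the term $u:0$ proves the claim. For $\ind^1(c,u)$, use the claim for $c$, the axiom $\beta^1$, and $u=\star$. For $\ind^2$ and $\ind^\nat$, let $g$ be the witness in the clause. By cases, or by induction on $m$, the element $g\,m$ belongs to the value of $C$ at $m$, and $R_{C[m]}(\ind(c,c',m),g\,m)$ holds. Each step uses the claim for $c$ or $c'$ and one computation axiom. We conclude because the claim for $u$ says that $u=|u|$.

\para{Base types and $\boldsymbol{=}$-types.} For a base type, $R_b$ is equality. For $a=_Aa'$, the claims for $A$, $a$, and $a'$ give $a=a'\leftrightarrow|a|=|a'|$, which proves (i) and (ii). Both sides of (iii) are true, because $A$ is a set and the code has at most one element.

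\para{$\boldsymbol{\Sigma}$-types.} For (i), write $u=\pr{x,x'}$. Choose $w_1\in\dom c$ related to $x$, and then $w_2\in c(w_1)$ related to $x'$, using the claim for $B$ at $(x,w_1)$. The proof of (ii) is symmetric.

For (iii), let $u=\pr{x,x'}$ and $u'=\pr{z,z'}$ be related to $w$ and $w'$. Suppose that $w=w'$. Then $x=z$, and by path induction we may assume that $z$ is $x$. Then $x'=z'$ by the claim for $B$, so $u=u'$. Conversely, suppose that $u=u'$. By Lemma \ref{lem:sets}(a), the components $x$ and $x'$ are also related to $w'_1$ and $w'_2$. Hence $w_1=w'_1$, and then $w_2=w'_2$. As $w_0=c=w'_0$, we get $w=w'$.

\para{$\boldsymbol{\Pi}$-types.} For (i), let $u$ be given. For $\hat x\in\dom c$, choose $x$ related to $\hat x$, and then $z\in c(\hat x)$ related to $\ev(u,x)$. Any other term related to $\hat x$ is equal to $x$, so by transport $z$ works for all of them. Now apply (P3).

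For (ii), let $w\in c$. For $x:A$, choose $\hat x\in\dom c$ related to $x$, and then a term of $B$ related to $w(\hat x)$. Any other element of $\dom c$ related to $x$ is equal to $\hat x$, so this term works for all of them. Now apply choice.

For (iii), let $u,u'$ be related to $w,w'$. Whenever $x$ is related to $\hat x\in\dom c$, the claim for $B$ gives $\ev(u,x)=\ev(u',x)\leftrightarrow w(\hat x)=w'(\hat x)$. Every $x$, and every $\hat x\in\dom c$, belongs to such a pair. We conclude by (P2) in one direction and by function extensionality in the other.
\end{proof}

From Propositions \ref{prop:soundness} and \ref{prop:back} we obtain our main result.

\begin{theorem}[Polynomial elimination of judgemental equality]\label{thm:main}
There is a polynomial-time algorithm that, given a closed type $\varphi$ of \textnormal{ATT}, written without names, and a derivation of $a:\varphi$ in \textnormal{ETT} or in \textnormal{ITT}, returns an \textnormal{ATT} proof of $\varphi$.
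\end{theorem}

\begin{proof}
By Proposition \ref{prop:soundness}, the statement $\exists y\,(a\dn y\wedge\varphi\dn\tau y)$ is feasible. By Proposition \ref{prop:back}(b), so is the statement that $R_\varphi$ is bijective on every value of $\varphi$. Since $y\in\tau y$, property (ii) yields a term of $\varphi$. So $\varphi$ is feasible. The script that names the data of the shapes, the $T_e$, and the $\pi_e$ has polynomial length, and we extend it by Lemma \ref{lem:plan}.
\end{proof}

By abstraction, the theorem also applies to judgements in a context of ATT. So it covers any finite list of further constants and axioms over the sets $X_i$, including equations that are used judgementally in the source.

\begin{cor}\label{cor:equivalence}
For the closed types $\varphi$ of \textnormal{ATT}, consider the lengths of a shortest \textnormal{ATT} proof, of a shortest \textnormal{ITT} derivation, and of a shortest \textnormal{ETT} derivation of a term of $\varphi$. Each is bounded by a fixed polynomial in any other one and the length of $\varphi$.
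\end{cor}

\begin{proof}
Proposition \ref{prop:check} translates ATT into ITT, which translates into ETT. Theorem \ref{thm:main} closes the cycle.
\end{proof}

The checker of \cite{bergbesten} reads terms without abbreviations. For such terms we have the following bound.

\begin{cor}\label{cor:plain}
Suppose that the input has length $n$ and uses no names, and that its shapes have depth at most $d$. Then $\varphi$ has a fully annotated \textnormal{ATT} term, without names, of length $2^{O(d)}n^{O(1)}$.
\end{cor}

\begin{proof}
Define $e\dn y$ to be the clause of $e$ for closed $e$ as well. Its length is still polynomial, because $e$ is now written in full. The remaining names are the data of the shapes and the proofs $p_i$ of Lemma \ref{lem:plan}.

The former unfold to length $2^{O(d)}$. The latter occur in no statement, and only their types are used. So we may treat $p_i$ as a variable, and replace its declaration $p_i:=t_i$ by wrapping the rest $r$ of the proof as $\ev(\lambda p_i.r,t_i)$. The annotations of this term consist of the $i$-th statement and $\varphi$ only.
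\end{proof}

\section{Adding a universe}\label{sec:universe}

We now add to ATT a type $\Univ$ and types $\El(a)$ for $a:\Univ$, with the axiom $\uip$ for both. For each of $0,1,2,\nat,=,\Sigma,\Pi$ we add a constructor $k$ of $\Univ$, with an intended type $T_k$:
\[\begin{array}{l|l}
\text{arguments of }k&T_k\\\hline
\text{none}&0,\quad1,\quad2,\quad\nat\\
a:\Univ,\quad t,t':\El(a)&t=_{\El(a)}t'\\
a:\Univ,\quad f:\El(a)\to\Univ&\Sigma_{x:\El(a)}\El(\ev(f,x)),\quad\Pi_{x:\El(a)}\El(\ev(f,x)).
\end{array}\]
We also add terms $\inn(u):\El(k)$ for $u:T_k$ and $\out(v):T_k$ for $v:\El(k)$, with axioms of types $\out(\inn(u))=\underline{u}$ and $\inn(\out(v))=\underline{v}$. We call this theory ATT$_\Univ$. The theories ITT$_\Univ$ and ETT$_\Univ$ have, in addition, the rules:
\[\El(k)\equiv T_k\qquad\qquad\inn(u)\equiv u\qquad\qquad\out(v)\equiv v.\]
Equal types no longer have the same shape in the old sense, so we have to merge some shapes.

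\para{Shapes.} We treat $\Univ$ as one more base type, and we add a shape $o$. This is the shape of $\El(a)$, of $0,1,2,\nat$, and of every $=$-, $\Sigma$-, or $\Pi$-type whose component types have shape $o$. Both sides of $\El(k)\equiv T_k$ have shape $o$, so equal types have the same shape again. We put:
\[\Cd_o:=\Univ\qquad\qquad\Dm_o:=\Sigma_{a:\Univ}\El(a)\qquad\qquad\tau:=\pi_1.\]
As $\Univ$ is a set, $x\mapsto\pr{a,x}$ is a bijection from $\El(a)$ to the elements of the code $a$.

For a type former applied to given shapes, Definition \ref{def:domains} still provides sets of codes and elements, which we now call \textit{free}. We need maps $\kappa$ and $\epsilon$ from the free codes and elements to those of the resulting shape, such that:
\begin{equation}\label{eq:cartesian}
\epsilon\text{ maps the elements of every free code }c\text{ bijectively to the elements of }\kappa c.
\end{equation}
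If the resulting shape is not $o$, they are identities. Otherwise, let $k$ be the constructor of $\Univ$ for this type former. We say when the arguments of $k$ \textit{represent} a free code $c$, and when, in that case, $u:T_k$ \textit{represents} $w\in c$:
\begin{itemize}
\item[$\succ$] for $0,1,2,\nat$, there is only one code, and $u$ represents itself;
\item[$\succ$] for $=$, the arguments represent $(\pr{a,t},\pr{a,t'})$, and $u$ represents $\pr{a,t}$;
\item[$\succ$] for $\Sigma$ and $\Pi$, the arguments represent $c$ if $\dom c=a$ and $c(\pr{a,x})=f\,x$ for all $x$. A pair $\pr{x,x'}$ represents $(c,\pr{a,x},\pr{f\,x,x'})$. A function $u$ represents $w$ if $w(\pr{a,x})=\pr{f\,x,u\,x}$ for all $x$.
\end{itemize}
By the bijection above, (P2), (P3), and function extensionality, both relations are bijective correspondences. We define $\kappa c:=k$ and $\epsilon w:=\pr{k,\inn(u)}$, taking the representing arguments and the representing $u$. Then (\ref{eq:cartesian}) holds, because $\inn$ is a bijection.

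\para{Clauses.} We change Fig.\ \ref{fig:clauses} as follows.
\begin{itemize}
\item[$\succ$] For a type $A$ that is not of the form $\El(a)$, write $A\dn^\circ c$ for the old clause. The new one is $\exists c\,(A\dn^\circ c\wedge y=\kappa c)$. The clause for pairs uses $\dn^\circ$.
\item[$\succ$] For the old constructors and for all axioms, the old clause describes a free element $w$. The new value is $\epsilon w$.
\item[$\succ$] In the clauses for $\ev$, $\splitt$, $\suc$, $\ind^2$, and $\ind^\nat$, replace $u\dn w$ by $u\dn\epsilon w\wedge A\dn^\circ\tau w$, where $A$ is the type that the annotations prescribe for $u$. In the last one, also replace $\hat x=m$ by $\hat x=\epsilon m$.
\item[$\succ$] The expressions $\El(e)$, $\inn(e)$, and $\out(e)$ have the value of $e$.
\item[$\succ$] The constructors of $\Univ$ for $0,1,2,\nat,=$ have the clause of $T_k$. Those for $\Sigma$ and $\Pi$ have the clause $\exists c\,(f\dn c\wedge y=\kappa c)$. This is well formed, because $f$ has its value in $\Pf_o(\Univ)=\Pf_o(\Cd_o)$.
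\end{itemize}
Every argument is still mentioned at most once.

\begin{theorem}\label{thm:universe}
Theorem \ref{thm:main} and Corollaries \ref{cor:equivalence} and \ref{cor:plain} hold for \textnormal{ATT}$_\Univ$, \textnormal{ITT}$_\Univ$, and \textnormal{ETT}$_\Univ$.
\end{theorem}

\begin{proof}
By (\ref{eq:cartesian}), a free element $w$ is determined by $\tau w$ and $\epsilon w$. So the clauses remain functional, and Lemma \ref{lem:eval} holds as before, for $\dn^\circ$ as well as for $\dn$.

\para{Soundness.} Suppose that $A\dn^\circ c$ and that the translation of $u:A$ holds. By (\ref{eq:cartesian}), we have $|u|=\epsilon w$ for exactly one $w\in c$. Conversely, $w\in c$ implies $\epsilon w\in|A|$. Hence each argument of Proposition \ref{prop:soundness} applies, with $w$ in place of $|u|$ whenever the rule prescribes the head of the type of $u$.

For the new rules, $k$ and $T_k$ have the same value. This holds by definition, except for $\Sigma$ and $\Pi$. There, $\dom|f|=|a|$, and $\El(\ev(f,x))$ has value $|f|(\hat x)$, so that $T_k\dn^\circ|f|$. This validates the rules for $k$, $\El$, $\inn$, and $\out$, with their axioms and their congruence rules.

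\para{Comparison.} Put $R_{\El(a)}(u,y):=(y=\pr{a,u})$. For any other type $A$, let $R^\circ_A$ be given by the old definition, in terms of the new relations of the component types, and put:
\[R_A(u,y):=\exists w\,(y=\epsilon w\wedge A\dn^\circ\tau w\wedge R^\circ_A(u,w)).\]
The length is still polynomial. As $R_B$ now mentions the variables $\hat x$, the identity (\ref{eq:stable}) becomes an equivalence $R_{B[a/x]}\leftrightarrow R_B[a/x]$ under the hypothesis $a\dn\hat x$. It is feasible, by recursion on $B$ and Lemma \ref{lem:eval}(c).

The cases of Proposition \ref{prop:back} go through for $R^\circ$, and we pass to $R$ by (\ref{eq:cartesian}). In the cases of the eliminators we transported between two instances of a motive. The terms substituted in these two instances have the same values, as shown in the proof of Proposition \ref{prop:soundness}. So we can keep the variables $\hat x$ fixed during the transport. Four cases are new.
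\begin{itemize}
\item[$\succ$] For $\El(a)$, the claim for $a$ says that $a=|a|$. So $R_{\El(a)}$ is the bijection $x\mapsto\pr{a,x}$.
\item[$\succ$] For a constructor $k$ of $\Univ$, the claims for its arguments say that they represent the free code $c$ of $T_k$. Hence $k=\kappa c=|k|$. Moreover, for $w\in c$, the relation $R^\circ_{T_k}(u,w)$ says that $u$ represents $w$.
\item[$\succ$] For $\inn(u)$, the claim for $u$ therefore gives $|u|=\epsilon w=\pr{k,\inn(u)}$, as required.
\item[$\succ$] For $\out(v)$, let $w\in c$ be represented by $\out(v)$. Then $\epsilon w=\pr{k,\inn(\out(v))}=\pr{k,v}=|v|$, as required.
\end{itemize}
The proofs of the theorem and of its corollaries are unchanged.
\end{proof}

Here the depth $d$ in Corollary \ref{cor:plain} refers to the new shapes, so type formers applied to types of shape $o$ do not count towards it.

\section{Terms in place of derivations}\label{sec:lower}

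A term of ITT does not record the computations that are needed to check it. The next result shows that these have to be paid for. It is the usual diagonal argument behind speed-up theorems \cite{pudlak}. We work without universe and with $k=0$.

We use G\"odel's theorem that every provably total recursive function of Peano arithmetic is definable in System T \cite{avigadfeferman}. The terms of System T are terms of ATT, and ITT evaluates them on numerals by its computation rules.

\begin{theorem}\label{thm:lower}
Let $F$ be a provably total recursive function of Peano arithmetic. There are closed types $\varphi_n$ of \textnormal{ATT}, of length $O(n)$, such that \textnormal{ITT} derives $\refl(\top):\varphi_n$, and such that $\varphi_n$ has \textnormal{ATT} proofs, all of length greater than $F(n)$.
\end{theorem}

\begin{proof}
Let $S(e,n,l)$ say that $e$ is the G\"odel number of a closed term $t:\nat\to\nat\to2$ such that the type $t\,\overline{e}\,\overline{n}=\top$ has an ATT proof of length at most $l$. By Proposition \ref{prop:check}, this is primitive recursive. So there is a closed term $g:\nat\to\nat\to2$ such that $g\,\overline{e}\,\overline{n}$ evaluates to $\bot$ if $S(e,n,F(n))$ holds, and to $\top$ otherwise.

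Let $e$ be the G\"odel number of $g$, and let $\varphi_n$ be $g\,\overline{e}\,\overline{n}=\top$. If $S(e,n,F(n))$ held, then $\varphi_n$ would be provable in ATT and false in the set-theoretic model. So it fails. This means that $\varphi_n$ has no ATT proof of length at most $F(n)$, and that $g\,\overline{e}\,\overline{n}\equiv\top$ in ITT. Hence ITT derives $\refl(\top):\varphi_n$, and Theorem \ref{thm:main} provides an ATT proof.
\end{proof}

\section{Conclusion and future work}

For the theories considered here, replacing computation rules by computation axioms has a precise cost. The conversions that a derivation spells out can be moved into the proof term with polynomial overhead, even when they use equality reflection. The conversions that an intensional term leaves implicit can be more expensive than any provably total function of Peano arithmetic.

Two quantitative questions remain for sets. We have not tried to minimise the degree of the polynomial, and we do not know whether the factor $2^{O(d)}$ in Corollary \ref{cor:plain} is necessary. We have also treated one universe only.

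The main problem that we leave open is whether a polynomial translation of ITT into ATT exists when the types are not sets, for instance for an arbitrary base type or a univalent universe. It is open already for the 1-types described by the 2-categorical semantics of \cite{spadetto}. Our method does not apply there. It needs the codes to form sets, so that it never matters which proof of an equality between codes is used, and it validates equality reflection.

\appendix

\section{Sets in axiomatic type theory}\label{app:sets}

We prove Lemma \ref{lem:sets}. The arguments are the familiar ones, arranged so that no computation rule is needed.

\para{Transport.} Applying $\Jel$ to the motive $\Phi(x)\to\Phi(x')$ gives $p_*y:\Phi(x')$ for $p:x=x'$ and $y:\Phi(x)$. In particular, propositional equality is symmetric, transitive, and respected by all functions. The axioms $\Hax$ and $\beta$ give $\refl(x)_*y=y$. The groupoid laws follow by $\Jel$.

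\para{Projections.} Let $\pi_1u:=\splitt(xy.x,u)$, and let $p_{x,y}:x=\pi_1\pr{x,y}$ be the inverse of $\sigma$. Let $\pi_2u:=\splitt(xy.(p_{x,y})_*y,u)$, so that $\pi_2\pr{x,y}=(p_{x,y})_*y$. For every $p:x=x'$, the rule $\Jel$ gives $\forall y\,(\Phi(x,y)\leftrightarrow\Phi(x',p_*y))$. Together these yield:
\[\Phi(x,y)\leftrightarrow\Phi(\pi_1\pr{x,y},\pi_2\pr{x,y}).\]
Taking for $\Phi(x',y')$ the type $\pr{x,y}=\pr{x',y'}$, and using $\splitt$, we get $u=\pr{\pi_1u,\pi_2u}$. Transport in the family $\Phi(\pi_1u,\pi_2u)$ gives the last part of (a). As $\pr{x,\refl(x)}=\pr{x',p}$ by $\Jel$, that part also gives based path induction.

For (b), given $h:\forall x\exists y\,\Phi(x,y)$, take $f:=\lambda x.\pi_1(h\,x)$ and transport $\pi_2(h\,x)$ along $\beta$.

\para{The criterion for sets.} We follow Hedberg \cite{hedberg}, in the form given in \cite{keca}. Suppose that every type $x=x'$ has an endomap $\theta$ with $\theta p=\theta q$ for all $p$ and $q$. By $\Jel$ and the inverse law, $p=(\theta\,\refl(x))^{-1}\cdot\theta p$. Hence $p=q$. An endomap that factors through a proposition has this property, which proves (c). In particular, propositions are sets.

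\para{Closure properties.} Let $B$ be a family of propositions. By $\Jel$, every $p:x=x'$ gives $\forall y,y'\,(\pr{x,y}=\pr{x',y'})$. This proves the last part of (d), and the closure of propositions under $\Sigma$. Their closure under $\Pi$ is function extensionality.

Sets are closed under $\Pi$ and $\Sigma$ by (c). Indeed, $f=f'$ is logically equivalent to $\forall x\,(f\,x=f'x)$, and $u=u'$ is logically equivalent to $\Sigma_{p:\pi_1u=\pi_1u'}\,p_*\pi_2u=\pi_2u'$.

\para{Base types.} The types $0$ and $1$ are propositions, and the $X_i$ are sets by $\uip$. For $2$ and $\nat$ we avoid the disjointness of constructors, which is not available without a universe. If $\bot=\top$, then any two terms of any type are equal, by a definition by cases. So $\bot=\top$ and $\top=\bot$ are propositions. The same holds for $\zero=\suc(n)$ and $\suc(n)=\zero$, since they imply $\bot=\top$.

We now show that endomaps $\theta$ as above exist, by cases for $2$ and by double induction for $\nat$. For different constructors, take the identity. For equal constants, take the constant map at $\refl$. For $\suc(m)=\suc(n)$, map to $m=n$ using the predecessor, apply the endomap given by the inductive hypothesis, and map back using $\suc$.

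\end{document}
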